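\documentclass[a4paper,centertags,oneside,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[width=6.4in,height=8.7in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Cc}{\mathscr{C}}
\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\wT}{\widehat T}

\begin{document}

\title[Sharp equidistribution speed and large deviations]
{Sharp equidistribution speed and large deviations for common zeros of random sections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the common zeros of random sections of the $p$-th powers of $m$ singular Hermitian line bundles with strictly positive curvature equidistribute towards the wedge product of the curvature currents whenever this product is defined. We find the optimal speed of convergence. It is $1/p$ if $m=1$ or if the curvatures grow polynomially near analytic sets, and otherwise it is an explicit function of the modulus of continuity. The exceptional sets have measure of optimal exponential order. For one line bundle with a continuous metric on an $n$-dimensional manifold, we obtain large deviation and hole probability estimates of the optimal order $\exp(-cp^{n+1})$ in every codimension.
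\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

The zeros of a random section of a high power $L^p$ of a positive line bundle are distributed according to the curvature of $L$. This was proved by Shiffman--Zelditch \cite{SZ}, and Dinh--Sibony \cite{DS06} gave a quantitative version for the common zeros of several sections. Singular metrics were studied by Coman--Marinescu \cite{CM}. Dinh--Ma--Marinescu \cite{DMM} obtained the speed $(\log p)/p$ for one section and a singular metric, and for several sections and a H\"older metric.

Our starting point is the work of Coman--Marinescu--Nguy\^en \cite{CMN} on several big line bundles. They proved equidistribution for metrics which are continuous outside analytic sets in general position, and the speed $(\log p)/p$ for metrics which are moreover H\"older with singularities. Other probability measures and more general bundles were considered afterwards \cite{BB,BCM,CMN18,LMS,Sh}; see also the survey \cite{MV}. Here we remove the regularity hypothesis from the first result, and we replace the second by estimates which we show to be optimal.

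Let $(X,\omega)$ be a connected compact K\"ahler manifold of dimension $n$, and let $dd^c=\frac i\pi\partial\overline\partial$. We write a singular metric on a holomorphic line bundle $L$ as $h=h_0e^{-2\varphi}$, with $h_0$ smooth, and call $\varphi$ its global weight. Thus $c_1(L,h)=c_1(L,h_0)+dd^c\varphi$. Throughout the paper $(L_k,h_k)$, $1\leq k\leq m\leq n$, are singular Hermitian holomorphic line bundles with
\begin{equation}\label{e:pos}
T_k:=c_1(L_k,h_k)\geq\varepsilon\omega\quad\text{for some }\varepsilon>0 .
\end{equation}
Their weights are taken quasiplurisubharmonic (qpsh). Note that $X$ is then projective. Let $H^0_{(2)}(X,L_k^p)$ be the Hilbert space of holomorphic sections with $\|s\|^2=\int_X|s|^2_{h_k^p}\,\omega^n<\infty$. As in \cite{CMN} we put
\[
\mathbb X_p:=\prod_{k=1}^m\P H^0_{(2)}(X,L_k^p),\qquad(\Omega,\sigma_\infty):=\prod_p(\mathbb X_p,\sigma_p),
\]
where $\sigma_p$ is the product of the Fubini--Study probability measures and $p$ runs over the large integers.

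Analytic sets are \emph{in general position} if the intersection of any $k$ of them has codimension at least $k$. If the zero sets of the components of $\bfs=(s_1,\ldots,s_m)\in\mathbb X_p$ are in general position, we set $[\bfs=0]:=[s_1=0]\wedge\ldots\wedge[s_m=0]$. Wedge products are understood in the classical sense:

\begin{definition}\label{D:wedge}
The product $T_1\wedge\ldots\wedge T_m$ of positive closed $(1,1)$-currents is well defined if, successively for $k=2,\ldots,m$, the local psh potentials $u_k$ of $T_k$ are locally integrable with respect to the trace measure of $S=T_1\wedge\ldots\wedge T_{k-1}$. One then sets $S\wedge T_k:=dd^c(u_kS)$.
\end{definition}

Our first result says that equidistribution holds as soon as its statement makes sense.

\begin{theorem}\label{T:main1}
Assume \eqref{e:pos} and that $\Theta:=T_1\wedge\ldots\wedge T_m$ is well defined. Then for $p$ large, $[\bfs=0]$ is defined for $\sigma_p$-a.e.\ $\bfs$, and for $\sigma_\infty$-a.e.\ $\{\bfs_p\}\in\Omega$ we have $p^{-m}[\bfs_p=0]\to\Theta$ weakly on $X$.
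\end{theorem}

This contains \cite[Theorem 1.2]{CMN}. The weights need not be continuous anywhere, and their poles need not lie in a proper analytic set.

We measure the speed of convergence by
\[
D_p(\bfs):=\big\|p^{-m}[\bfs=0]-\Theta\big\|_{-2},\quad\text{where }\ \|S\|_{-2}:=\sup_{\|\phi\|_{\Cc^2}\leq1}|\langle S,\phi\rangle| .
\]
A \emph{modulus} is a continuous increasing concave function $\varpi$ on $[0,1]$ with $\varpi(0)=0$ and $\varpi(1)=1$. We associate with it the sequence
\[
\tau_p(\varpi):=\inf_{0<t\leq1}\Big(\varpi(t)+\frac1p\log\frac1t\Big).
\]
It tends to $0$, and it is at least $(\log p)/p$ since $\varpi(t)\geq t$.

\begin{definition}\label{D:reg}
Let $\Sigma$ be a proper analytic subset of $X$, possibly empty, and let $d_\Sigma:=\min\{1,\dist(\cdot,\Sigma)\}$. A positively curved metric $h$ has curvature of polynomial growth along $\Sigma$ if $c_1(L,h)\leq Cd_\Sigma^{-\varrho}\omega$ on $X\setminus\Sigma$ for some $C,\varrho\geq2$. It is $\varpi$-continuous with singularities along $\Sigma$ if its global weight $\varphi$ is finite on $X\setminus\Sigma$ and, for some $C,\varrho\geq2$,
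\[
|\varphi(z)-\varphi(w)|\leq C\varpi(t)\quad\text{whenever }\ z\notin\Sigma,\ \ 0<t\leq1,\ \ \dist(z,w)\leq t\,d_\Sigma(z)^\varrho/C .
\]
\end{definition}

The first class contains the $\Cc^{1,1}$ metrics, the metrics with analytic singularities and smooth remainder, and those with curvature of Poincar\'e or conic type. The H\"older metrics with singularities of \cite{CMN} belong to the second class with $\varpi(t)=t^\nu$, for which $\tau_p(\varpi)\asymp(\log p)/p$.

\begin{theorem}\label{T:main2}
Assume \eqref{e:pos} and one of the following conditions, in which $\Sigma_1,\ldots,\Sigma_m$ are analytic sets in general position:

(i) $m=1$;

(ii) each $h_k$ has curvature of polynomial growth along $\Sigma_k$;

(iii) each $h_k$ is $\varpi$-continuous with singularities along $\Sigma_k$.

\noindent Let $\tau_p:=1/p$ in cases (i) and (ii), and $\tau_p:=\tau_p(\varpi)$ in case (iii). Then there are $c,C>0$ such that for $p$ large,
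\[
\sigma_p\{D_p>t\}\leq\exp\big(-c\,t\,p^{\,n-m+2}\big)\quad\text{for all }\ t\geq C\tau_p .
\]
In particular, for $\sigma_\infty$-a.e.\ $\{\bfs_p\}$ we have $D_p(\bfs_p)\leq C\tau_p$ for all large $p$.
\end{theorem}

For comparison, \cite[Theorem 1.4]{CMN} gives the bound $Cp^Ce^{-ctp}$ for $t\geq C(\log p)/p$ in the H\"older case. At the smallest admissible $t$, its exceptional sets have polynomially small measure, while ours have measure at most $\exp(-cp^{n-m+1}\log p)$. In cases (i) and (ii) the logarithm disappears from the speed. The next result shows that Theorems \ref{T:main1} and \ref{T:main2} are sharp.

\begin{theorem}\label{T:sharp}
(a) In the setting of Theorem \ref{T:main1} there is $c>0$ such that, for $p$ large, $D_p(\bfs)\geq c/p$ for every $\bfs$ for which $[\bfs=0]$ is defined.

\smallskip
Let now $X=\P^n$ and $L_k=\mathcal O(1)$. All the metrics below satisfy \eqref{e:pos}.

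(b) For $2\leq m\leq n$ and $0<\alpha<1$ there is a metric $h_1=\ldots=h_m$ of class $\Cc^{1,\alpha}$ such that almost surely $D_p(\bfs_p)\asymp(\log p)/p$ for $p$ large.

(c) For $2\leq m\leq n$ and every modulus $\varpi$ such that $\varpi(e^x)$ is convex, there are metrics as in Theorem \ref{T:main2}\,(iii) such that almost surely $D_p(\bfs_p)\asymp\tau_p(\varpi)$ for $p$ large. In particular, the convergence in Theorem \ref{T:main1} can be arbitrarily slow.

(d) For $1\leq m\leq n$ there are $\delta,C>0$ and metrics satisfying both (ii) and (iii), with $\varpi(t)=t$, such that $\sigma_p\{D_p>\delta\}\geq\exp(-Cp^{n-m+2})$ for $p$ large.

(e) For $2\leq m\leq n$ there is a metric $h_1=\ldots=h_m$, all of whose Lelong numbers vanish, such that $[\bfs_p=0]$ is almost surely defined but $p^{-m}[\bfs_p=0]$ almost surely diverges.
\end{theorem}

The example in (d) relies on the poles of the metrics. For a single continuous metric, the exponent no longer depends on the codimension.

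\begin{theorem}\label{T:main3}
Let $(L_k,h_k)=(L,h)$ for $1\leq k\leq m\leq n$, where $h$ is continuous and $c_1(L,h)\geq\varepsilon\omega$. For every $\delta>0$ there is $c_\delta>0$ such that for $p$ large,
\[
\sigma_p\{D_p>\delta\}\leq\exp(-c_\delta\,p^{n+1}).
\]
The probability that $s_1,\ldots,s_m$ have no common zero in a given nonempty open set $U$ is at most $\exp(-c_Up^{n+1})$ for $p$ large, with $c_U>0$. It is at least $\exp(-C_Up^{n+1})$ if $U$ is a small ball.
\end{theorem}

For $m=1$ and $h$ smooth this is due to Shiffman--Zelditch--Zrebiec \cite{SZZ}. At the end of their introduction they ask for such estimates for the simultaneous zeros of $n$ sections, and the case $m=n$ of Theorem \ref{T:main3} answers this question. We do not know whether it extends to distinct line bundles with continuous metrics, and we do not determine the best $c_\delta$. Hole probabilities on Riemann surfaces are studied in \cite{DLM,WX}, and central limit theorems for common zeros in \cite{G}.

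Section \ref{S:Bk} contains the Bergman kernel estimates. In Section \ref{S:FS} we prove the convergence of the products of Fubini--Study currents. In Section \ref{S:conc} we show that the zeros concentrate around these products, using a Brascamp--Lieb inequality in place of the meromorphic transforms of \cite{CMN,DS06}, and we deduce Theorem \ref{T:main1}. Theorems \ref{T:main2} and \ref{T:main3} are proved in Sections \ref{S:speed} and \ref{S:LD}, and Section \ref{S:ex} gives the examples for Theorem \ref{T:sharp}. The letters $c,C$ denote positive constants independent of $p$, and we set
\[
q:=n-m+1 .
\]

\section{Bergman kernel functions at the scale $p^{-1/2}$}\label{S:Bk}

In this section $(L,h)$ satisfies $c_1(L,h)\geq\varepsilon\omega$, and no regularity is assumed. Let $\{S_j\}$ be an orthonormal basis of $H^0_{(2)}(X,L^p)$. The Bergman kernel function is $P_p=\sum_j|S_j|^2_{h^p}$. The Fubini--Study current is $\gamma_p=\frac12dd^c\log\sum_j|S_j|^2$, where absolute values without subscript are taken in a local holomorphic frame.

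Fix finitely many charts on which $L$ is trivial, and $r_0>0$, so that each $x\in X$ is the center of a Euclidean ball $B(x,2r_0)$ in one of them. Let $u$ be the psh weight of $h$ in this chart, so that the frame has norm $e^{-u}$. Let $u_r(x)$ be the mean of $u$ over $B(x,r)$.

\begin{theorem}\label{T:Bk}
There are $R,C_0>0$ such that the following holds for $p$ large and all $x\in X$, with $B_p(x):=B(x,R/\sqrt p)$.

(i) Every $L^2$ holomorphic section $f$ of $L^p$ over $B_p(x)$ satisfies
\[
|f(x)|^2\leq C_0\sum_j|S_j(x)|^2\int_{B_p(x)}|f|^2_{h^p}\,\omega^n .
\]

(ii) If $u(x)>-\infty$ and $0<r\leq r_0$, then $p^n/C_0\leq P_p(x)\leq C_0\,r^{-2n}e^{2p(u_r(x)-u(x))}$.
\end{theorem}

The proof is Demailly's argument \cite{D92}, carried out on shrinking balls. For related comparisons of local and global Bergman kernels see \cite{BD}.

\begin{proof}
(i) Let $r=R/\sqrt p$. Put $\chi_x(z)=\chi(|z-x|/r)$, where $0\leq\chi\leq1$ is smooth, equal to $1$ on $[0,1/2]$ and to $0$ on $[3/4,\infty)$. The function $\psi=n\chi_x\log(|z-x|/r)\leq0$ satisfies $dd^c\psi\geq-CR^{-2}p\,\omega$ with $C$ independent of $R$. Fix $R$ with $CR^{-2}\leq\varepsilon/4$. For $p$ large, the metric induced by $h^pe^{-2\psi}$ and $\omega$ on $L^p\otimes K_X^{-1}$ has curvature at least $\varepsilon p\,\omega/2$. By the $L^2$ estimate for $\overline\partial$ \cite[Th\'eor\`eme 5.1]{D82}, there is a solution of $\overline\partial g=f\overline\partial\chi_x$ with
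\[
\int_X|g|^2_{h^p}e^{-2\psi}\omega^n\leq\frac Cp\int_X|\overline\partial\chi_x|^2|f|^2_{h^p}e^{-2\psi}\omega^n\leq C\int_{B_p(x)}|f|^2_{h^p}\,\omega^n .
\]
Near $x$ the section $g$ is holomorphic, $u$ is bounded above and $e^{-2\psi}$ is not integrable. Hence $g(x)=0$. So $S=\chi_xf-g$ is a global holomorphic section with $S(x)=f(x)$ and $\|S\|^2\leq C\int_{B_p(x)}|f|^2_{h^p}\omega^n$. We conclude by the inequality $|S(x)|^2\leq\|S\|^2\sum_j|S_j(x)|^2$.

(ii) The Ohsawa--Takegoshi theorem \cite{OT}, rescaled from the unit ball, gives $f$ with $|f(x)|_{h^p}=1$ and $\int_{B_p(x)}|f|^2_{h^p}\omega^n\leq Cp^{-n}$. So (i) yields the lower bound. If $\|S\|=1$, the submean inequality and Jensen's inequality give
\[
\log|S(x)|^2\leq2p\,u_r(x)+\big(\log|S|^2_{h^p}\big)_r(x)\leq2p\,u_r(x)+\log(Cr^{-2n}).
\]
The upper bound follows by taking the supremum over $S$.
\end{proof}

Write $h=h_0e^{-2\varphi}$ and $\theta=c_1(L,h_0)$. Define
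\[
\varphi_p:=\frac1{2p}\log\Big(\frac{C_0}{p^n}\sum_j|S_j|^2_{h_0^p}\Big),\qquad v_p:=\varphi_p-\varphi=\frac1{2p}\log\frac{C_0P_p}{p^n},
\]
the second function being defined where $\varphi$ is finite. Then
\begin{equation}\label{e:vp}
\theta+dd^c\varphi_p=\frac{\gamma_p}p\,,\qquad\varphi_p\geq\varphi\ \text{ on }X,\qquad\int_Xv_p\,\omega^n\leq\frac Cp\,.
\end{equation}
The last estimate holds because $\log t\leq t$ and $\int_XP_p\,\omega^n\leq\dim H^0(X,L^p)\leq Cp^n$.

For $(L_k,h_k)$ we denote these objects by $\theta_k,\varphi_k,P_{k,p},\gamma_{k,p},\varphi_{k,p},v_{k,p}$. We set $T_{k,p}:=\gamma_{k,p}/p$, and we denote by $\Sigma_{k,p}=\{\varphi_{k,p}=-\infty\}$ the base locus of $H^0_{(2)}(X,L_k^p)$.

\section{Intersection of Fubini--Study currents for arbitrary metrics}\label{S:FS}

The aim of this section is the following result.

\begin{proposition}\label{P:FS}
In the setting of Theorem \ref{T:main1}, the sets $\Sigma_{1,p},\ldots,\Sigma_{m,p}$ are in general position for $p$ large, and $\|T_{1,p}\wedge\ldots\wedge T_{m,p}-\Theta\|_{-2}\to0$.
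\end{proposition}

We use two standard properties of the products in Definition \ref{D:wedge}.

\smallskip
(W1) If $\bigwedge T_k$ is well defined and $0\leq T_k'\leq T_k$ are closed, then $\bigwedge T_k'$ is well defined and $\bigwedge T'_k\leq\bigwedge T_k$. This follows by induction, since the potentials of $T_k'$ and $T_k-T_k'$ are locally bounded below by that of $T_k$, up to a constant.

(W2) If the potentials of the $T_k$ are locally bounded outside analytic sets in general position, then their product is well defined in any order and does not depend on the order. Its Lelong number at any point is at least the product of those of the factors. See \cite[Chapter III, 4.5, 4.11 and 7.9]{Dbook}.

\smallskip
For positive closed currents $S,S'$ of bidegree $(k,k)$ we consider the one-sided distance
\[
\Delta(S',S):=\sup\big\{\langle S-S',\phi\rangle:\ \phi\text{ smooth and real},\ dd^c\phi\geq-\omega^{n-k+1}\big\}\in[0,\infty].
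\]
Inequalities between forms refer to strong positivity. Clearly $\|S-S'\|_{-2}\leq C\Delta(S',S)$. If $\alpha$ is a K\"ahler form, every $\alpha$-psh function is a decreasing limit of smooth ones \cite{BK,D92}. Testing with $\phi=A^{-1}\psi\,\omega^{n-k}$ and passing to the limit, we obtain
\begin{equation}\label{e:Delta}
\int_X\psi\,S'\wedge\omega^{n-k}\geq\int_X\psi\,S\wedge\omega^{n-k}-A\,\Delta(S',S)\quad\text{for every $A\omega$-psh function }\psi .
\end{equation}
The next lemma is a continuity statement of Hartogs type, in the spirit of \cite{FS} and of the super-potentials of \cite{DS09}.

\begin{lemma}\label{L:Hartogs}
For $1\leq k\leq l\leq n$ let $\alpha_k$ be K\"ahler forms, and let $\psi_{k,p}\geq\psi_k$ be $\alpha_k$-psh functions with $\psi_{k,p}\to\psi_k$ in $L^1(X)$. Assume that $W=\bigwedge_k(\alpha_k+dd^c\psi_k)$ is well defined. Then $W_p=\bigwedge_k(\alpha_k+dd^c\psi_{k,p})$ is well defined, and $\Delta(W_p,W)$ is finite and tends to $0$.
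\end{lemma}

\begin{proof}
We use induction on $l$, the case $l=0$ being trivial. Let $S,S_p$ be the products of the first $l-1$ factors, so that $\delta_p:=\Delta(S_p,S)$ is finite and tends to $0$. We drop the index $l$ from $\alpha_l,\psi_l,\psi_{l,p}$, put $b=n-l+1$, and choose $A$ with $\alpha\leq A\omega$. By \eqref{e:Delta} the function $\psi$, and hence $\psi_p$, is integrable with respect to $S_p\wedge\omega^b$. So $W_p$ is well defined.

Let $\phi$ be a real test form with $dd^c\phi\geq-\omega^b$. If $\chi$ is smooth and $\alpha$-psh, then
\[
dd^c\big((\alpha+dd^c\chi)\wedge\phi+\chi\,\omega^b\big)\geq-\alpha\wedge\omega^b\geq-A\omega^{b+1}.
\]
We test $S-S_p$ on the form in parentheses and let $\chi$ decrease to $\psi$. This gives
\[
\big\langle W-S_p\wedge(\alpha+dd^c\psi),\phi\big\rangle\leq A\delta_p+\int_X\psi\,(S_p-S)\wedge\omega^b .
\]
Since $\psi_p\geq\psi$, we also have
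\[
\big\langle S_p\wedge(\alpha+dd^c\psi)-W_p,\phi\big\rangle=\int_X(\psi-\psi_p)\,S_p\wedge dd^c\phi\leq\int_X(\psi_p-\psi)\,S_p\wedge\omega^b .
\]
Adding the two inequalities we get
\[
\Delta(W_p,W)\leq A\delta_p+\int_X\psi_p\,S_p\wedge\omega^b-\int_X\psi\,S\wedge\omega^b<\infty .
\]
If $\chi\geq\psi$ is continuous, Hartogs' lemma gives $\psi_p\leq\chi+o(1)$ uniformly on $X$. As $S_p\to S$, it follows that $\limsup\int\psi_p\,S_p\wedge\omega^b\leq\int\chi\,S\wedge\omega^b$. We conclude by letting $\chi$ decrease to $\psi$.
\end{proof}

Fix $A_0>0$ such that all the forms $\theta_k+A_0\omega$ are K\"ahler. Set $\wT_k=T_k+A_0\omega$ and $\wT_{k,p}=T_{k,p}+A_0\omega$.

\begin{proof}[Proof of Proposition \ref{P:FS}]
By \eqref{e:pos}, both $\omega$ and $\wT_k$ are bounded by a multiple of $T_k$. So (W1) shows that $\bigwedge_{k\in J}\wT_k$ is well defined for every $J\subset\{1,\ldots,m\}$. By \eqref{e:vp} and Lemma \ref{L:Hartogs}, the currents $\bigwedge_{k\in J}\wT_{k,p}$ are well defined and converge to it in the norm $\|\cdot\|_{-2}$. Expanding $\bigwedge_k(\wT_{k,p}-A_0\omega)$ gives the second assertion.

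Suppose that the base loci are not in general position, and let $J=\{k_1<\ldots<k_l\}$ be a minimal set of indices for which the condition fails. Then $l\geq2$, and $\bigcap_{k\in J}\Sigma_{k,p}$ has a component $V$ of codimension $l-1$. By (W2), the current $\gamma_{k_1,p}\wedge\ldots\wedge\gamma_{k_{l-1},p}$ has Lelong numbers at least $1$ along $V$. By Siu's decomposition theorem it dominates $[V]$. But $\varphi_{k_l,p}=-\infty$ on $V$, which contradicts the fact that $\bigwedge_{k\in J}\wT_{k,p}$ is well defined.
\end{proof}

\section{Concentration around the intersection of Fubini--Study currents}\label{S:conc}

The following theorem requires no regularity of the metrics, nor the existence of $\Theta$.

\begin{theorem}\label{T:conc}
Assume \eqref{e:pos}. There are $c,C>0$ with the following property. If $p$ is large and $\Sigma_{1,p},\ldots,\Sigma_{m,p}$ are in general position, then $[\bfs=0]$ is defined $\sigma_p$-a.e., and for all $t\geq C/p$,
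\[
\sigma_p\Big\{\big\|p^{-m}[\bfs=0]-T_{1,p}\wedge\ldots\wedge T_{m,p}\big\|_{-2}>t\Big\}\leq\exp\big(-c\,t\,p^{\,q+1}\big).
\]
\end{theorem}

We endow each Hermitian space $H\simeq\C^N$ with the Gaussian measure of density $\pi^{-N}e^{-\|s\|^2}$, and we write $\E$ for the expectation. The image of this measure on $\P H$ is the Fubini--Study measure. We need a case of the geometric Brascamp--Lieb inequality of Ball and Barthe \cite{Ba}. We include the heat flow proof, which is due to \cite{BCCT,CLL}.

\begin{lemma}\label{L:BL}
Let $\nu$ be a finite positive measure on $\P H$, whose points are represented by unit vectors $e$. If $\int|(s,e)|^2d\nu(e)\leq\|s\|^2$ for all $s\in H$, then
\[
\E\exp\int\big|\log|(s,e)|\big|\,d\nu(e)\leq\exp\nu(\P H).
\]
\end{lemma}

\begin{proof}
Let $f(z)=\min\{M,\max(|z|,1/|z|)\}$ on $\C$, where $M>1$. Then $\E f\leq\E|z|+\E|z|^{-1}=\frac32\sqrt\pi$, so $\log\E f\leq1$. Let $\mathcal Q_t$ be the Ornstein--Uhlenbeck semigroup, with generator $\mathcal L=\sum_j(\partial_j^2-2x_j\partial_j)$ in real coordinates. Put
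\[
F_e(t,s)=\log(\mathcal Q_tf)\big((s,e)\big),\qquad F=\int F_e\,d\nu(e).
\]
For $t>0$ these functions are smooth with bounded derivatives in $s$, and $\partial_tF_e=\mathcal LF_e+|\nabla F_e|^2$. Since $\nabla F_e\in\C e$, the hypothesis gives
\[
|\nabla F|^2\leq\int|(\nabla F,e)|\,|\nabla F_e|\,d\nu\leq|\nabla F|\Big(\int|\nabla F_e|^2d\nu\Big)^{1/2}.
\]
Integrating by parts we obtain
\[
\frac d{dt}\,\E\exp F=\E\Big[\Big(\int|\nabla F_e|^2d\nu-|\nabla F|^2\Big)\exp F\Big]\geq0 .
\]
As $t\to\infty$, $F$ tends boundedly to $\nu(\P H)\log\E f$. Hence $\E\exp F(0,\cdot)\leq\exp\nu(\P H)$, and we let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:conc}]
Let $s_k\in H^0_{(2)}(X,L_k^p)$ be independent Gaussian sections, with zero sets $Z_k$. We claim that, almost surely, $Z_1,\ldots,Z_k,\Sigma_{k+1,p},\ldots,\Sigma_{m,p}$ are in general position for every $k$. Assume this for $k-1$. Consider the intersection of $l$ members of that family other than $\Sigma_{k,p}$. None of its components of codimension $l$ is contained in $\Sigma_{k,p}$. So none is contained in $Z_k$, provided that $s_k$ avoids finitely many proper subspaces. This proves the claim.

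Let $\{S^k_j\}$ be an orthonormal basis of $H^0_{(2)}(X,L_k^p)$. For $s$ in this space and $x\notin\Sigma_{k,p}$ we can write
\[
\xi_s(x):=\frac{|s(x)|}{\big(\sum_j|S_j^k(x)|^2\big)^{1/2}}=|(s,e_x)|,\qquad\|e_x\|=1,
\]
where the line $\C e_x$ depends continuously on $x$. Set
\[
R_k=\bigwedge_{j<k}[s_j=0]\wedge\bigwedge_{j>k}\gamma_{j,p}\,,\qquad\mu_k=p^{1-m}R_k\wedge\omega^q .
\]
By (W2), $\mu_k$ does not charge $\Sigma_{k,p}$. Moreover, (W2) and the Poincar\'e--Lelong formula give $[\bfs=0]-\bigwedge_k\gamma_{k,p}=\sum_kdd^c(\log\xi_{s_k}\,R_k)$. Therefore
\begin{equation}\label{e:tel}
\Big\|p^{-m}[\bfs=0]-\bigwedge_kT_{k,p}\Big\|_{-2}\leq\frac{C_1}p\sum_{k=1}^mI_k\,,\qquad I_k:=\int_X|\log\xi_{s_k}|\,d\mu_k .
\end{equation}

Fix $s_1,\ldots,s_{k-1}$, and with them $\mu_k$. This is the trace measure of a positive closed current of bidimension $(q,q)$. Its mass is a cohomological constant, independent of $p$ and of the sections. By Lelong's monotonicity formula, $\mu_k$ gives mass at most $Cr^{2q}$ to any ball of radius $r$. Theorem \ref{T:Bk}\,(i) and Fubini's theorem now show that, for every $s\in H^0_{(2)}(X,L_k^p)$,
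\[
\int_X\xi_s^2\,d\mu_k\leq C_0\int_X\Big(\int_{B_p(x)}|s|^2_{h_k^p}\,\omega^n\Big)d\mu_k(x)\leq C_2\,p^{-q}\|s\|^2 .
\]
So Lemma \ref{L:BL} applies to the image of $p^q\mu_k/C_2$ under $x\mapsto\C e_x$. Integrating first in $s_k$ and then in the other sections, we get $\E\exp(p^qI_k/C_2)\leq\exp(C_3p^q)$. By \eqref{e:tel} and Markov's inequality, the probability in the statement is at most
\[
m\exp\Big(C_3p^q-\frac{t\,p^{q+1}}{mC_1C_2}\Big).
\]
This gives the result for $t\geq C/p$ with $C$ large.
\end{proof}

Suppose that the base loci are in general position for all large $p$. Since $q\geq1$, the Borel--Cantelli lemma shows that almost surely
\begin{equation}\label{e:as}
\big\|p^{-m}[\bfs_p=0]-T_{1,p}\wedge\ldots\wedge T_{m,p}\big\|_{-2}\leq C/p\quad\text{for all large }p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:main1}]
Combine Proposition \ref{P:FS} with \eqref{e:as}.
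\end{proof}

\section{Convergence speed towards the product of the curvature currents}\label{S:speed}

Theorem \ref{T:main2} is a consequence of Proposition \ref{P:FS}, Theorem \ref{T:conc} and the following estimate. Note that $\Theta$ is well defined in cases (ii) and (iii) by (W2), since $\varphi_k$ is continuous outside $\Sigma_k$. In case (ii) this continuity holds because the Laplacian of $\varphi_k$ is locally bounded there.

\begin{theorem}\label{T:FSspeed}
In the setting of Theorem \ref{T:main2} we have $\|T_{1,p}\wedge\ldots\wedge T_{m,p}-\Theta\|_{-2}\leq C\tau_p$ for $p$ large.
\end{theorem}

\begin{proof}
Case (i) is contained in \eqref{e:vp}. In the other cases we follow the scheme of \cite[Section 5]{CMN}. By \eqref{e:vp} we have $\Sigma_{k,p}\subset\Sigma_k$, so (W2) gives
\begin{equation}\label{e:tel2}
\bigwedge_kT_{k,p}-\Theta=\sum_{k=1}^mdd^c(v_{k,p}R_{k,p}),\qquad R_{k,p}:=\bigwedge_{j<k}T_j\wedge\bigwedge_{j>k}T_{j,p}\,.
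\end{equation}
Put $d_k=d_{\Sigma_k}$. We claim that for $p$ large,
\begin{equation}\label{e:logd}
\int_X\big(1+|\log d_k|\big)\,R_{k,p}\wedge\omega^q\leq C .
\end{equation}
Let $f_i$ be finitely many sections of an ample line bundle whose common zero set is $\Sigma_k$. Using a smooth metric, put $\psi=\frac12\log\sum|f_i|^2-C$. This function is qpsh and smooth outside $\Sigma_k$, and $\psi\leq\log d_k-1$ if $C$ is large. Let
\[
W=\bigwedge_{j\neq k}\wT_j\,,\qquad W_p=\bigwedge_{j<k}\wT_j\wedge\bigwedge_{j>k}\wT_{j,p}\geq R_{k,p}\,.
\]
By (W2), $\psi$ is integrable with respect to $W\wedge\omega^q$. By Lemma \ref{L:Hartogs}, $\Delta(W_p,W)\to0$. So \eqref{e:logd} follows from \eqref{e:Delta}. In particular $R_{k,p}$ does not charge $\Sigma_k$.

It remains to prove that
\begin{equation}\label{e:ptw}
0\leq v_{k,p}(x)\leq C\tau_p+\frac Cp\,|\log d_k(x)|\,,\qquad x\notin\Sigma_k .
\end{equation}
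If $u$ is a local weight of $h_k$, Theorem \ref{T:Bk}\,(ii) reads
\[
0\leq v_{k,p}(x)\leq u_r(x)-u(x)+\frac np\log\frac1{r\sqrt p}+\frac Cp\,.
\]
In case (ii) take $r=p^{-1/2}d_k(x)^{\varrho/2}$. For $p$ large, the Laplacian of $u$ is at most $Cd_k(x)^{-\varrho}$ on $B(x,r)$. Hence $u_r(x)-u(x)\leq Cr^2d_k(x)^{-\varrho}=C/p$, which gives \eqref{e:ptw}. In case (iii) take $r=c\,t\,d_k(x)^\varrho$, with $c$ small and $0<t\leq1$. Then $u_r(x)-u(x)\leq C\varpi(t)$, and \eqref{e:ptw} follows by minimizing over $t$.
\end{proof}

\section{Resultants and large deviations in arbitrary codimension}\label{S:LD}

In this section we prove Theorem \ref{T:main3}. We bound $D_p$ in terms of the resultant of $n+1$ sections. We then estimate a negative moment of this resultant by reducing it to a monomial.

\subsection{Negative moments of homogeneous polynomials}
We use Berndtsson's complex Pr\'ekopa theorem \cite{Be}: if $\Psi(\zeta,z)$ is psh on $\C^k\times\C^N$ and $\Psi(\zeta,e^{i\vartheta}z)=\Psi(\zeta,z)$ for real $\vartheta$, then $-\log\int_{\C^N}e^{-\Psi(\zeta,z)}d\lambda(z)$ is psh in $\zeta$, or identically $-\infty$. Here $\lambda$ is the Lebesgue measure.

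\begin{lemma}\label{L:Prek}
Let $F$ be a homogeneous polynomial on $\C^N$ and let $\kappa>0$.

(i) If $A:\C^{N'}\to\C^N$ is linear and $\|A\|\leq1$, then $\E|F|^{-\kappa}\leq\E|F\circ A|^{-\kappa}$.

(ii) If $az^\beta$ is the term of $F$ at a vertex of its Newton polytope, then $\E|F|^{-\kappa}\leq\E|az^\beta|^{-\kappa}$.
\end{lemma}

\begin{proof}
Let $F_\zeta(z)$ be a polynomial in $(\zeta,z)$ which is homogeneous in $z$. Suppose that $\E|F_\zeta|^{-\kappa}=\E|F|^{-\kappa}$ whenever all $|\zeta_i|=1$. Berndtsson's theorem for $\Psi=\kappa\log|F_\zeta(z)|+|z|^2$ and the maximum principle show that $\E|F_\zeta|^{-\kappa}\geq\E|F|^{-\kappa}$ on the closed unit polydisc.

For (i), choose orthonormal coordinates in which $AA^*$ is diagonal, with entries $a_i^2$, $0\leq a_i\leq1$. The image under $A$ of the Gaussian measure is the law of $(a_1z_1,\ldots,a_Nz_N)$. So we take $F_\zeta(z)=F(\zeta_1z_1,\ldots,\zeta_Nz_N)$.

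For (ii), choose $w\in\Z^N$ such that $\langle w,\cdot\rangle$ attains its minimum on the Newton polytope only at $\beta$. We take $F_\zeta(z)=\zeta^{-\langle w,\beta\rangle}F(\zeta^{w_1}z_1,\ldots,\zeta^{w_N}z_N)$ with $\zeta\in\C$, so that $F_0=az^\beta$.
\end{proof}

Let $\mathcal P_{l,d}$ be the space of forms of degree $d$ in $x_0,\ldots,x_l$, with the monomials as orthonormal basis. Let $\Res$ be the classical resultant on $\mathcal P_{l,d}^{\,l+1}$. It has integer coefficients, and $\Res(x_0^d,\ldots,x_l^d)=1$.

\begin{lemma}\label{L:Res}
If $0<\kappa\leq1/(l+1)!$, then $\E|\Res|^{-\kappa}\leq\exp(Cd^{\,l})$, where $C$ depends only on $l$.
\end{lemma}

\begin{proof}
The coefficients of a form are indexed by the lattice points $\mathcal A$ of the simplex $\{0\leq y_1\leq\ldots\leq y_l\leq d\}$. For a monomial of $\Res$ and $y\in\mathcal A$, add the exponents of the coefficients of index $y$ of the $l+1$ forms. This maps the Newton polytope of $\Res$ linearly onto a polytope in $\mathbb R^{\mathcal A}$. By a theorem of Kapranov--Sturmfels--Zelevinsky (\cite{KSZ}, \cite[Chapter 8, Section 3]{GKZ}), the image is the secondary polytope of $\mathcal A$. That is, its vertices correspond to the regular triangulations of $\mathcal A$, and the $y$-coordinate of a vertex is the total normalized volume of the simplices having $y$ as a vertex.

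The hyperplanes $y_i\in\Z$ and $y_i-y_j\in\Z$ cut the simplex into simplices of normalized volume $1$, at most $(l+1)!$ of which meet at any lattice point. This triangulation is regular: its cells are the domains of linearity of a convex function, the sum of the distances to those hyperplanes which meet the simplex.

Choose a vertex $\beta$ of the Newton polytope lying above the corresponding vertex of the secondary polytope. Then all $\beta_i\leq(l+1)!$, and the coefficient of $z^\beta$ is a nonzero integer. Now apply Lemma \ref{L:Prek}\,(ii). There are $O(d^{\,l})$ variables, and $\E|z_i|^{-b}=\Gamma(1-b/2)\leq\sqrt\pi$ for $0\leq b\leq1$.
\end{proof}

\subsection{The Deligne pairing}
Let $h'$ be a smooth metric on $L$ with $T':=c_1(L,h')>0$. In the rest of this section, pointwise norms and sup norms $\|\cdot\|_\infty$ refer to $h'$. Let $Y$ be an effective cycle of dimension $l$. Let $s_k\in H^0(X,L^{p_k})$, $0\leq k\leq l$, have no common zero on $Y$. Since $L$ is ample, their divisors intersect properly on $Y$, and we can set
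\begin{equation}\label{e:H}
H_Y(s_0,\ldots,s_l):=\sum_{k=0}^lp_{k+1}\cdots p_l\int_X\log|s_k|\;[Y]\wedge\bigwedge_{j<k}[s_j=0]\wedge(T')^{l-k}.
\end{equation}
This is the logarithm of the norm of the Deligne pairing $\langle s_0,\ldots,s_l\rangle$. We recall three classical properties.

\smallskip
(H1) $H_Y$ is symmetric, and it is additive in each argument with respect to products of sections \cite{De,E}.

(H2) If all $p_k=p$ and $L^p$ is very ample, then $H_Y=\log|\mathcal R_Y|$, where $\mathcal R_Y$ is a suitably normalized Chow form of $Y$. This is a polynomial, homogeneous of degree $p^l(L^l\cdot Y)$ in each $s_k$.

(H3) If the components of $f=(f_0,\ldots,f_l)\in H^0(X,L^a)^{l+1}$ have no common zero on $Y$, and $Q_k\in\mathcal P_{l,d}$ have nonzero resultant, then
\[
H_Y\big(Q_0(f),\ldots,Q_l(f)\big)=a^l(L^l\cdot Y)\log|\Res(Q_0,\ldots,Q_l)|+d^{\,l+1}H_Y(f_0,\ldots,f_l).
\]

To check (H2) and (H3), fix all the arguments but one. By symmetry, $H_Y$ is then a constant plus the sum of $\log|s_k|$ over the zero-cycle cut out on $Y$ by the other sections. Chow forms and resultants factor in the same way \cite[Chapter 3]{GKZ}, and $f:Y\to\P^l$ is finite of degree $a^l(L^l\cdot Y)$. So the difference of the two sides is independent of each argument, hence constant. In (H3) the constant is found by taking $Q_k=x_k^d$.

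We write $H=H_X$ and $V=(L^n)$. For $s_0,\ldots,s_n\in H^0(X,L^p)$ we set
\[
\overline H(s_0,\ldots,s_n):=H\Big(\frac{s_0}{\|s_0\|_\infty},\ldots,\frac{s_n}{\|s_n\|_\infty}\Big)=H(s_0,\ldots,s_n)-p^nV\sum_{k=0}^n\log\|s_k\|_\infty .
\]

\begin{lemma}\label{L:HD}
If $T'\geq\varepsilon\omega/2$ and $1\leq m\leq n$, then
\[
\Big\|p^{-m}\bigwedge_{k<m}[s_k=0]-(T')^m\Big\|_{-2}\leq-Cp^{-n-1}\,\overline H(s_0,\ldots,s_n),
\]
where $C$ depends only on $(X,\omega)$ and $\varepsilon$.
\end{lemma}

\begin{proof}
We may assume that $\|s_k\|_\infty=1$, so all the terms in \eqref{e:H} are nonpositive. By the Poincar\'e--Lelong formula, the current on the left equals
\[
\sum_{k<m}p^{-k-1}\,dd^c\Big(\log|s_k|\bigwedge_{j<k}[s_j=0]\wedge(T')^{m-1-k}\Big).
\]
If $\phi$ is real and $\|\phi\|_{\Cc^2}\leq1$, then $\pm dd^c\phi\leq C(T')^{n-m+1}$. So the value of the $k$-th summand on $\phi$ is bounded in modulus by $-Cp^{-n-1}$ times the $k$-th term of \eqref{e:H}.
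\end{proof}

\subsection{Proof of Theorem \ref{T:main3}}
Fix $0<\eta<1$. By Richberg's theorem \cite[Chapter I, 5.21]{Dbook} there is a smooth metric $h'$ with $T'\geq\varepsilon\omega/2$ whose weight differs from that of $h$ by at most $\eta$. In particular $L$ is ample. In Steps 1--3 the constants $C$ do not depend on $\eta$, whereas the constants implied by $O(\cdot)$ may. A telescoping sum as in \eqref{e:tel2} gives $\|(T')^m-\Theta\|_{-2}\leq C\eta$.

The norm $\|\cdot\|$ on $H^0(X,L^p)$ is still the $L^2$ norm defined by $h$. By Theorem \ref{T:Bk}\,(ii) with $r=p^{-1/2}$, the Bergman kernel function of $h'$ is comparable to $p^n$. Hence, for $p$ large,
\begin{equation}\label{e:BM}
\|s\|\leq Ce^{\eta p}\|s\|_\infty\,,\qquad\|s\|_\infty\leq e^{2\eta p}\|s\| .
\end{equation}

\emph{Step 1: a finite map to $\P^n$.} Let $f_0,\ldots,f_n$ be independent Gaussian sections of $L^a$, for the $L^2$ product defined by $h'$. The Bergman kernel bounds give $\E\log|f_k(x)|\geq0$ for all $x$ if $a$ is large, and $\E\log\|f_k\|_\infty\leq O(\log a)$. Integrating the $k$-th term of \eqref{e:H} first in $f_k$, we get $\E H(f)\geq0$. So $\E\overline H(f)\geq-O(a^n\log a)$. We can therefore fix $a$ and sections $f_k$ without common zeros such that
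\begin{equation}\label{e:f}
\|f_k\|_\infty=1,\qquad H(f_0,\ldots,f_n)\geq-\eta\,a^{n+1},
\end{equation}
and such that $L^r$ is very ample for all $r\geq a$.

For each $r$ with $a\leq r<2a$, fix generic $g_0,\ldots,g_n\in H^0(X,L^r)$ with $\|g_k\|_\infty=1$, so that no $n+1$ of the sections $f_0,\ldots,f_n,g_0,\ldots,g_n$ have a common zero. Write $p=ad+r$ with $a\leq r<2a$, and define the linear map
\[
A:\mathcal P_{n,d}^{\,n+1}\to H^0(X,L^p)^{n+1},\qquad A\bfQ=\big(g_0Q_0(f),\ldots,g_nQ_n(f)\big).
\]
We have $\|g_kQ_k(f)\|_\infty\leq(\dim\mathcal P_{n,d})^{1/2}\|Q_k\|$. So \eqref{e:BM} gives $\|A\|\leq e^{2\eta p}$ for $p$ large.

\smallskip
\emph{Step 2: a negative moment on the image of $A$.} For $J\subsetneq\{0,\ldots,n\}$ let $Y_J$ be the cycle cut out by the $g_j$, $j\in J$. It has dimension $l=n-|J|$, and $Y_\emptyset=X$. Only finitely many such cycles occur as $p$ varies. By (H2),
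\[
H_{Y_J}\big((Q_k(f))_{k\notin J}\big)=\log|F_J(\bfQ)|
\]
for a homogeneous polynomial $F_J$.

For generic $\bfQ$, expand $H(A\bfQ)$ by (H1), and in each term put the arguments $g_j$, $j\in J$, first. The first $|J|$ summands in \eqref{e:H} then do not depend on $\bfQ$ and are $O(d^{\,n+1-|J|})=O(p^n)$. The remaining ones add up to $\log|F_J(\bfQ)|$. Thus, uniformly in $\bfQ$,
\begin{equation}\label{e:exp}
H(A\bfQ)=\sum_{J\subsetneq\{0,\ldots,n\}}\log|F_J(\bfQ)|+O(p^n).
\end{equation}

Let $b=2^{n+1}-1$ be the number of terms in this sum. Choose $\kappa>0$, independent of $p$, with $b\kappa\,a^l(L^l\cdot Y_J)\leq1/(n+1)!$ for all the cycles $Y_J$. By Lemma \ref{L:Prek}\,(i), $\E|F_J|^{-b\kappa}$ can only increase when $F_J$ is restricted to forms in $x_0,\ldots,x_l$. Since $f_0,\ldots,f_l$ have no common zero on $Y_J$, (H3) and Lemma \ref{L:Res} yield
\[
\log\E|F_J|^{-b\kappa}\leq Cd^{\,l}-b\kappa\,d^{\,l+1}H_{Y_J}(f_0,\ldots,f_l).
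\]
The right-hand side is $O(p^n)$ if $J\neq\emptyset$. If $J=\emptyset$, it is at most $b\kappa\eta p^{n+1}+O(p^n)$ by \eqref{e:f}. So \eqref{e:exp} and H\"older's inequality give
\[
\log\E\,e^{-\kappa H(A\bfQ)}\leq\kappa\eta p^{n+1}+O(p^n).
\]

\emph{Step 3: conclusion.} Let $s_0,\ldots,s_n$ be independent Gaussian sections of $L^p$. We apply Lemma \ref{L:Prek}\,(i) to the contraction $e^{-2\eta p}A$ and to $\mathcal R_X$, which has total degree $(n+1)Vp^n$. This gives
\[
\log\E\,e^{-\kappa H(s_0,\ldots,s_n)}\leq C_1\kappa\eta p^{n+1}+O(p^n),\qquad C_1=1+2(n+1)V .
\]
By Markov's inequality, $H(s_0,\ldots,s_n)\geq-(C_1+1)\eta p^{n+1}$ outside an event of probability at most $\exp(-\kappa\eta p^{n+1}+O(p^n))$. Also $\E\exp(\|s_k\|^2/2)=2^{\dim H^0(X,L^p)}$, so the event $\|s_k\|>e^{\eta p}$ has probability at most $\exp(Cp^n-e^{2\eta p}/2)$.

Outside these events, \eqref{e:BM} gives $\overline H(s_0,\ldots,s_n)\geq-C\eta p^{n+1}$. By Lemma \ref{L:HD} we then have $D_p(s_0,\ldots,s_{m-1})\leq C\eta$. Choosing $\eta<\delta/C$ proves the first assertion.

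\smallskip
\emph{Step 4: holes.} Let $\chi\geq0$, $\chi\not\equiv0$, be a smooth function supported in $U$. If there is no common zero in $U$, then testing on $\chi\omega^{n-m}$ and using $\Theta\geq\varepsilon^m\omega^m$ gives $D_p\geq\delta_U>0$. This proves the upper bound.

The lower bound is elementary, as in \cite{SZZ}. If $U$ is small, two consecutive powers of $L$ have sections without zeros on $\overline U$. Their products give, for $p$ large, a unit vector $S_0\in H^0(X,L^p)$ with $|S_0|\geq e^{-Cp}$ on $U$. Complete it to an orthonormal basis $\{S_j\}$. By \eqref{e:BM}, the section $\sum c_jS_j$ has no zero in $U$ if $|c_0|\geq1$ and $|c_j|\leq e^{-C'p}$ for $j\neq0$, with $C'$ large. This event has probability at least $\exp(-C_Up^{n+1})$. \qed

\section{Optimality and examples}\label{S:ex}

We prove here the five parts of Theorem \ref{T:sharp}.

\subsection{The lower bound (a)}
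The common zero set $Z$ has pure dimension $n-m$ and volume at most $Cp^m$. By Lelong's inequality, its volume in a small ball of radius $r$ centered on $Z$ is at least $cr^{2n-2m}$. So a maximal $2r$-separated subset of $Z$ has at most $Cp^mr^{2m-2n}$ points, and the $3r$-neighborhood $N$ of $Z$ has volume at most $C(pr^2)^m$. Take $r=c_1p^{-1/2}$, with $c_1$ so small that this is less than half the volume of $X$.

By mollification we find $0\leq\chi\leq1$, equal to $0$ on $Z$ and to $1$ outside $N$, with $\|\chi\|_{\Cc^2}\leq Cr^{-2}$. By (W1) we have $\Theta\geq\varepsilon^m\omega^m$. Hence $\langle\Theta-p^{-m}[\bfs=0],\chi\omega^{n-m}\rangle\geq c$, and $D_p(\bfs)\geq cr^2$. This proves (a).

\subsection{Metrics with prescribed speed}
From now on $X=\P^n$ and $L_k=\mathcal O(1)$. We describe metrics by their weights on $\C^n$. The Fubini--Study weight is $u_0=\frac12\log(1+|z|^2)$, and $\omega=dd^cu_0$. We begin with two observations.

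Suppose that the metrics are as in Theorem \ref{T:main2}\,(iii), and that the curvature bounds of (ii) hold outside the closed unit ball. Let $U=\{|z|<2\}$, and let $\phi$ be a smooth real form equal to $u_0\,\omega^{n-m}$ on $U$. Then $dd^c\phi=\omega^q$ on $U$. The proof of \eqref{e:ptw} is local, so that estimate holds outside $U$ with $\tau_p=1/p$. Test \eqref{e:tel2} on $\phi$. The integrals over $X\setminus U$ are $O(1/p)$ by \eqref{e:logd}, and those over $U$ are nonnegative. Together with \eqref{e:as}, this shows that almost surely, for $p$ large,
\begin{equation}\label{e:low}
D_p(\bfs_p)\geq c\int_Uv_{m,p}\,d\mu-\frac Cp\,,\qquad\mu:=T_1\wedge\ldots\wedge T_{m-1}\wedge\omega^q .
\end{equation}

Next, suppose that the weight of $h_m$ on $B_p(x)$ is $\psi+G$, where $G(x)=0$ and $\|\psi\|_{\Cc^2}\leq C$. Apply Theorem \ref{T:Bk}\,(i) to $e^{p\ell}$, where $\ell$ is complex affine and $\operatorname{Re}\ell$ is the first order Taylor polynomial of $\psi$ at $x$. We get
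\begin{equation}\label{e:peak}
P_{m,p}(x)^{-1}\leq C\int_{B_p(x)}e^{-2pG}\,d\lambda .
\end{equation}
The upper bounds in (b) and (c) come from Theorem \ref{T:main2}, so only the lower bounds need proof.

\begin{proof}[Proof of (b)]
Let $K\subset[0,1/2]$ be a self-similar Cantor set of dimension $\alpha$. It carries a probability measure $\nu$ with $\nu([t-\rho,t+\rho])\asymp\rho^\alpha$ for $t\in K$ and $0<\rho\leq1$. Let $f$ be the convex function which vanishes on $(-\infty,0]$ and has $f''=\nu$. Then $f\in\Cc^{1,\alpha}$ and $0\leq f'\leq1$. We give all the metrics the weight
\[
u=u_0+\eta f(1-|z|^2),
\]
with $\eta>0$ so small that $T:=dd^cu\geq\omega/2$. The set $K'=\{z:1-|z|^2\in K\}\subset U$ is Lebesgue negligible and carries the nonzero singular part of $T$. Since $m\geq2$, we have $\mu\geq2^{2-m}\,T\wedge\omega^{n-1}$. Hence $\mu(K')>0$.

Let $x\in K'$, $t_0=1-|x|^2$ and $\rho=p^{-1/(1+\alpha)}$. Put $g(t)=f(t)-f(t_0)-b(t-t_0)$, where $b$ is the average of $f'(t_0-\rho)$ and $f'(t_0+\rho)$. Then $g$ is convex, $g(t_0)=0$, and $g'(t_0\pm\rho)=\pm\beta$ with $\beta\asymp\rho^\alpha$. Hence $g(t)\geq\beta(|t-t_0|-2\rho)$, and so $p\,g(t)\geq c|t-t_0|/\rho-C$.

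We apply \eqref{e:peak} with $G=\eta g(1-|z|^2)$. As $|x|^2\geq1/2$, integration in polar coordinates gives $P_{m,p}(x)^{-1}\leq C\rho\,p^{-n+1/2}$. Therefore
\[
v_{m,p}\geq\Big(\frac1{1+\alpha}-\frac12\Big)\frac{\log p}{2p}-\frac Cp\quad\text{on }K',
\]
and \eqref{e:low} finishes the proof.
\end{proof}

\begin{proof}[Proof of (c)]
Let $\Sigma_1$ be the hyperplane $\{z_1=0\}$, and let $\Sigma_k=\emptyset$ for $k>1$. Give $h_1$ the weight $\frac12(u_0+\log|z_1|)$, and give $h_2,\ldots,h_{m-1}$ the weight $u_0$. Let $\chi$ be a smooth function equal to $-1$ near $0$ and to $2$ for $|z|\geq1/2$. Put $w=\max\{\varpi(|z_1|),\chi\}$ on the unit ball and $w=2$ elsewhere. Since $\varpi(e^x)$ is convex and increasing, $w$ is qpsh. Give $h_m$ the weight $u_0+\eta w$, with $0<\eta<1$ small. These metrics satisfy \eqref{e:pos} and (iii), and $\mu\geq\frac12[\Sigma_1]\wedge\omega^{n-1}$.

Let $M=\inf_{0<r\leq1}\big(p\eta\varpi(r)+\log\frac1r\big)$. Then $M\geq\eta p\,\tau_p(\varpi)$ and $M\geq\log(\eta p)$. For $x\in\Sigma_1$ near $0$, \eqref{e:peak} gives
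\[
P_{m,p}(x)^{-1}\leq Cp^{1-n}\int_0^1e^{-2p\eta\varpi(r)}\,r\,dr\leq Cp^{1-n}e^{-3M/2}\int_0^1r^{-1/2}dr\leq Cp^{-n}e^{-M/2}.
\]
Thus $v_{m,p}(x)\geq\eta\,\tau_p(\varpi)/4-C/p$. Since $p\,\tau_p(\varpi)\to\infty$, the lower bound follows from \eqref{e:low}.

Finally, let $\delta_p$ be any positive sequence tending to $0$. Choose integers $1\leq N_0<N_1<\ldots$ with $\delta_p\leq4^{-j}$ for $p>N_{j-1}$. Then $\varpi(t)=\sum_{j\geq1}2^{-j}t^{1/N_j}$ is a modulus and $\varpi(e^x)$ is convex. For $p\leq N_j$ we have $t^{1/N_j}+\frac1p\log\frac1t\geq1$, so $\tau_p(\varpi)\geq2^{-j}$. Hence $\tau_p(\varpi)/\delta_p\to\infty$.
\end{proof}

\subsection{The size of the exceptional sets (d)}
For $k<m$ give $h_k$ the weight $\frac12(u_0+\log|z_k|)$, and give $h_m$ the weight $u_0$. Let $Y\simeq\P^q$ be the subspace $\{z_1=\ldots=z_{m-1}=0\}$. For $k<m$ and $p\geq6$, every $L^2$ section of $L_k^p$ vanishes to order at least $p/3$ along $\{z_k=0\}$. So, by (W1),
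\[
[\bfs=0]\geq(p/3)^{m-1}[Y]\wedge[s_m=0].
\]
The current $\Theta$ does not charge the hyperplane at infinity. We can therefore find $M>0$ and a smooth function $0\leq\chi\leq1$, equal to $1$ outside $\{|z|\leq M\}$, with $\langle\Theta,\chi\omega^{n-m}\rangle\leq3^{-m}$. If $s_m$ has no zero on $Y\cap\{|z|\leq M\}$, then $\langle p^{-m}[\bfs=0],\chi\omega^{n-m}\rangle\geq3^{1-m}$. In this case $D_p(\bfs)>\delta$ for a fixed $\delta>0$.

Up to a constant factor, $s_m=\sum_\beta c_\beta\binom p\beta^{1/2}z^\beta$ with independent standard Gaussians $c_\beta$. Only $\binom{p+q}q$ of these monomials do not vanish on $Y$. The above event occurs if $|c_0|\geq1$ and the other coefficients of these monomials have modulus at most $e^{-C'p}$, with $C'$ large. This has probability at least $\exp(-Cp^{q+1})$, which proves (d).

\subsection{A metric without equidistribution (e)}
We combine Baire's theorem with the discontinuity of the Monge--Amp\`ere operator in $L^1$, a phenomenon discovered by Cegrell and Lelong. Let $\mathcal K$ be the set of $\omega$-psh functions of mean zero, which is compact in $L^1$. To $\varphi\in\mathcal K$ we attach the metric of weight $u_0+\varphi/2$. Its curvature is $T_\varphi=\frac12(\omega+\omega_\varphi)\geq\omega/2$, where $\omega_\varphi=\omega+dd^c\varphi$.

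Let $\mathcal G$ be the set of $\varphi\in\mathcal K$ with $e^{-p\varphi}\in L^1$ for all $p$. Such functions have zero Lelong numbers, and all holomorphic sections are $L^2$, so the base loci are empty. By the Demailly--Koll\'ar theorem \cite{DK}, if $e^{-(p+1)\varphi}\in L^1$ and $\varphi_j\to\varphi$ in $\mathcal K$, then $e^{-p\varphi_j}\to e^{-p\varphi}$ in $L^1$. So $\mathcal G$ is the intersection of the interiors of the sets $\{\varphi:e^{-p\varphi}\in L^1\}$. It is thus a $G_\delta$ subset of $\mathcal K$, hence a Baire space. The same theorem shows that the $L^2$ inner products depend continuously on $\varphi\in\mathcal G$. Therefore, for any real test form $\phi$, the function
\[
\Phi_p(\varphi):=\langle p^{-m}\gamma_p^m,\phi\rangle
\]
is continuous on $\mathcal G$. For bounded $\varphi$ it converges to $\langle T_\varphi^m,\phi\rangle$, by Proposition \ref{P:FS}.

For a smooth $\omega$-psh function $w$, define a continuous function on $\mathcal K$ by
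\[
\Lambda_w(\varphi):=2^{-m}\Big\langle\omega^m+\omega_\varphi\wedge\sum_{j=1}^m\binom mj\omega^{m-j}\wedge\omega_w^{j-1},\phi\Big\rangle .
\]
Let $\mathcal D_w\subset\mathcal G$ be the set of functions of mean zero of the form
\[
\psi=\max\Big\{\frac1d\log|Q|,\,w-t\Big\}+\text{const},
\]
where $Q$ is a nonzero section of $\mathcal O(d)$, $|Q|$ is its Fubini--Study norm and $t\in\mathbb R$. It is classical that the functions $\frac1d\log|Q|+\text{const}$ are dense in $\mathcal K$. Letting $t\to\infty$, we see that $\mathcal D_w$ is dense too.

The current $\omega_\psi$ vanishes on the open set where the first entry of the maximum is strictly larger. So $\psi-w$ is constant on the support of $\omega_\psi$, and Definition \ref{D:wedge} gives $\omega_\psi^j=\omega_\psi\wedge\omega_w^{j-1}$. It follows that
\begin{equation}\label{e:lim}
\lim_{p\to\infty}\Phi_p(\psi)=\Lambda_w(\psi)\quad\text{for }\psi\in\mathcal D_w .
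\end{equation}

Choose $w$ with $\omega_w>\omega$ at some point. Since $m\geq2$, there are $\phi$, numbers $b_1<b_2$ and an open neighborhood $O$ of $0$ in $\mathcal G$ such that $\Lambda_0<b_1$ and $\Lambda_w>b_2$ on $O$. By \eqref{e:lim}, applied to $0$ and to $w$, the open sets
\[
\bigcup_{p\geq N}\{\varphi\in O:\Phi_p(\varphi)<b_1\}\quad\text{and}\quad\bigcup_{p\geq N}\{\varphi\in O:\Phi_p(\varphi)>b_2\}
\]
are dense in $O$ for every $N$. Baire's theorem provides a function $\varphi$ lying in all of them, and for this function $\Phi_p(\varphi)$ diverges. By \eqref{e:as}, $\langle p^{-m}[\bfs_p=0],\phi\rangle$ then diverges almost surely. This completes the proof of Theorem \ref{T:sharp}. \qed

\end{document}
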